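\documentclass[twoside,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\uh}{\upharpoonright}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title{Relativized Chaitin's $\Omega$ on a single Turing degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in $\ZF$ that, for every universal prefix-free machine $U$, every pointed set and every Turing degree $\mathbf{x}$ which it meets, the values of $\Omega_U$ on the members of the set of degree $\mathbf{x}$ are, up to increasing rational affine maps, exactly the reals which are left-r.e.\ in and random relative to $\mathbf{x}$. Infinitely many of these members share one value, and $\Omega_U$ is degree invariant on them if and only if $\mathbf{x}$ is $K$-trivial. This gives sharp forms of theorems of Yu. We also show that under $\ZF+\AD$, for any function $f$ sending each $x$ to an $x$-random real, the fiber through any point of some upper cone contains a set which is pointed relative to the value of $f$.
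\end{abstract}
\maketitle

\section{Introduction}

A perfect tree $S\subseteq 2^{<\omega}$, or its set of paths $[S]$, is {\em pointed} if $S\leq_T y$ for all $y\in[S]$. It is {\em uniformly pointed} if one reduction works for all $y$. It is {\em jump-pointed} if $S\leq_T y'$ for all $y\in [S]$, and {\em $\leq_h$-pointed} if $S$ is hyperarithmetic in every $y\in[S]$.

\begin{conjecture}[Marks; see \cite{Lutz}]\label{conj}
Under $\ZF+\DC+\AD$, every function from $2^\omega$ to $2^\omega$ is constant or injective on some pointed set.
\end{conjecture}

Yu refuted this with the operator $y\mapsto\Omega_U^y=\sum_{U^y(\sigma)\downarrow}2^{-|\sigma|}$, where $U$ is a universal prefix-free oracle machine.

\begin{theorem}[Yu \cite{Yu}]\label{thm:yu}
For every universal $U$, every pointed set contains
\begin{enumerate}
\item two distinct Turing equivalent reals with the same value of $\Omega_U$;
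\item a $\leq_h$-pointed set on which $\Omega_U$ is constant;
\item two Turing equivalent reals whose values are Turing incomparable.
\end{enumerate}
\end{theorem}

The pairs in (1) and (3) come from a measure argument, and Borel determinacy then provides such pairs in all degrees of an unspecified cone. Here we prescribe both the degree and, up to a rational, the value.

\begin{theorem}\label{thm:main}
For every universal $U$ and every pointed tree $S$ there is $N\in\omega$ with the following property. Suppose that $x\geq_T S$, that $\alpha$ is $x$-random, and that $\alpha-N\Omega_U^S$ is left-r.e.\ in $x$. Then for some rational $q$, the set
$$\{y\in[S]\mid \Omega_U^y=\alpha+q\}$$
contains infinitely many reals Turing equivalent to $x$, and has a jump-pointed subset.
\end{theorem}

For any $x\geq_T S$, all large integer multiples of $\Omega^x_U$ may serve as $\alpha$. So Theorem \ref{thm:yu}(1) holds in {\em every} degree met by $[S]$, with infinitely many reals in place of two. Theorem \ref{thm:yu}(2) holds with a single jump. That jump cannot be removed, since no $y$ computes $\Omega_U^y$. Theorem \ref{thm:yu}(3) holds in a degree met by $[S]$ exactly when the degree is not $K$-trivial (Theorem \ref{thm:inv}). For uniformly pointed $S$, the hypothesis on $\alpha$ is necessary up to the size of the positive constant $N$. Finally, if $x\geq_T S'$, then the values on the degree of $x$ are, modulo $\Q$, all the $x$-random reals left-r.e.\ in $x$ (Corollary \ref{cor:range}).

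The other closely related work is that of Downey, Hirschfeldt, Miller and Nies \cite{DHMN}. They fix the oracle and vary the machine. They show that every $x$-random real in $(0,1)$ left-r.e.\ in $x$ is $\Omega_V^x$ for some universal $V$, and that on a degree which is not $K$-trivial some $\Omega_V$ is not invariant. We fix the machine and vary the oracle inside its degree.

Section 2 treats arbitrary functions with relatively random values. Section 3 proves Theorem \ref{thm:main}. Section 4 concerns degree invariance. Yu asked whether any degree invariant Borel function has relatively random values. We rule this out for functions resembling $\Omega$ at any finite level of the jump hierarchy, but we do not settle the general question.

\subsection{Set theory}
We work in $\ZF$ unless other axioms are named; see \cite{Jech} for background. A set $A\subseteq 2^\omega$ is {\em cofinal} if every real is recursive in a member of $A$.

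\begin{theorem}[Martin; see \cite{MSS}]\label{thm:martin}
Assume $\AD$, or assume $\ZFC$ and that the sets $A_n$ are Borel. If $\bigcup_{n}A_n$ is cofinal, then some $A_n$ has a pointed subset.
\end{theorem}

\begin{theorem}[Solovay; see \cite{Yu}]\label{thm:solovay}
Assume $\AD$. If $R\subseteq 2^\omega\times 2^\omega$ has domain $2^\omega$, then there is a Borel function $g$ such that $R(r,g(r))$ for almost every $r$.
\end{theorem}

\subsection{Recursion theory}
For a pointed tree $S$, let $\pi:2^{<\omega}\to S$ be the canonical map onto the splitting nodes of $S$. It is $S$-recursive and induces a homeomorphism $\pi:2^\omega\to[S]$ with $\pi(g)\equiv_T S\oplus g$. So $[S]$ meets exactly the degrees above that of $S$.

A real number is {\em left-r.e.\ in $x$} if the set of rationals below it is r.e.\ in $x$. It is {\em d.r.e.\ in $x$} if it is the difference of two such numbers. We write $0.g$ for the number with binary expansion $g$, and we identify an irrational number in $[0,1]$ with its expansion.

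\subsection{Algorithmic randomness theory}
Our reference is \cite{DH}. Random means Martin-L\"of random. As in \cite{DHMN}, $U$ is {\em universal} if for each prefix-free oracle machine $M$ there is a string $\rho$ with $U^y(\rho\sigma)\simeq M^y(\sigma)$ for all $y$ and $\sigma$. Put
$$\LL(x)=\{\alpha\in\mathbb{R}\mid \alpha\text{ is $x$-random and left-r.e.\ in }x\}.$$
Then $\Omega_U^x\in\LL(x)$ by Chaitin's theorem. The set $\LL(x)$ is closed under multiplication by positive rationals and under addition of $x$-recursive numbers. Every $\alpha\in\LL(x)$ satisfies $\alpha\oplus x\equiv_T x'$. We also use van Lambalgen's theorem, and the following results.

\begin{theorem}[Ku\v{c}era and Slaman \cite{KS}; for this form see \cite{DHN}]\label{thm:ks}
If $\alpha\in\LL(x)$ and $\gamma$ is left-r.e.\ in $x$, then $k\alpha-\gamma$ is left-r.e.\ in $x$ for all large $k\in\omega$.
\end{theorem}

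\begin{theorem}[See \cite{BL,Miller}; part (2) is from \cite{RZ}]\label{thm:diff}\leavevmode
\begin{enumerate}
\item If $\alpha\in\LL(x)$, and $\gamma$ is left-r.e.\ in $x$ but not $x$-random, then $\alpha-\gamma$ is left-r.e.\ in $x$.
\item If $\alpha$ is $x$-random and d.r.e.\ in $x$, then $\alpha$ or $-\alpha$ is in $\LL(x)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{HNS} for (1), \cite{DHMN} for (2)}]\label{thm:triv}\leavevmode
\begin{enumerate}
\item If $x$ is recursive in an $x$-random real, then $x$ is $K$-trivial.
\item If $x$ is $K$-trivial and $y\equiv_T x$, then $\Omega_U^y\equiv_T\Omega_U^x$ for every universal $U$.
\end{enumerate}
\end{theorem}

\section{Fibers of arbitrary functions}

Yu \cite{Yu} used Theorem \ref{thm:solovay} to show, under $\AD$, that a function with relatively random values has uncountable fibers over a cone. We use the same principle to find relatively pointed sets in those fibers. In particular, such a function satisfies Conjecture \ref{conj} once $y\oplus f(y)$, rather than $y$, is asked to compute the tree.

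\begin{theorem}\label{thm:fiber}
Let $A\subseteq 2^\omega$, and let $f:A\to2^\omega$ be such that $f(x)$ is $x$-random for all $x\in A$. Assume $\AD$, or assume $\ZFC$ and that $A$ and $f$ are Borel. Then there is $x_0$ such that for each $x\geq_T x_0$ in $A$, there is a perfect tree $T$ with $[T]\subseteq A$ and
$$f(y)=f(x)\quad\text{and}\quad T\leq_T y\oplus f(y)\qquad\text{for all }y\in[T].$$
\end{theorem}

\begin{proof}
Say that $z$ {\em blocks} $r$ if no $y\in f^{-1}(r)$ has $z\leq_T y\oplus r$. If nothing blocks $r$, then $\{y\oplus r\mid y\in f^{-1}(r)\}$ is cofinal, and so has a pointed subset. Projecting that subset gives a perfect tree $T$ such that
\begin{equation}\label{eq:rel}
\forall y\in[T]\ \bigl(y\in f^{-1}(r)\wedge T\leq_T y\oplus r\bigr).
\end{equation}
Note also that, by Lusin's theorem, for every Borel function $g$ there is a real $a$ with $g(r)\leq_T a\oplus r$ for all $a$-random $r$.

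Assume $\AD$. Theorem \ref{thm:solovay} gives a Borel $g$ such that, for almost every $r$, if some real blocks $r$ then $g(r)$ does. Choose $x_0$ so that all $x_0$-random $r$ have this property and satisfy $g(r)\leq_T x_0\oplus r$. Let $x\geq_T x_0$ be in $A$ and let $r=f(x)$. Then $g(r)\leq_T x\oplus r$, so $g(r)$ does not block $r$. Hence nothing does, and \eqref{eq:rel} holds for some $T$.

In the Borel case, take a countable transitive model $M$ of a large enough finite fragment of $\ZFC$, containing codes for $A$ and $f$. Let $x_0$ compute all reals of $M$. If $x\geq_T x_0$ is in $A$, then $r=f(x)$ is a random real over $M$. In $M[r]$, either some $z$ blocks $r$ or some perfect $T$ satisfies \eqref{eq:rel}. Both properties are $\Pi^1_1$ in parameters from $M[r]$, and so are absolute. Every real $z\in M[r]$ is the value at $r$ of a Borel function coded in $M$. So $z\leq_T a\oplus r\leq_T x\oplus r$ for some $a\in M$. This excludes the first alternative.
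\end{proof}

Since $y\oplus\Omega_U^y\equiv_T y'$, we obtain the following.

\begin{corollary}
Assume $\ZFC$ or $\ZF+\AD$. For every universal $U$ and pointed $S$, there is $x_0$ such that for all $x\geq_T x_0$ in $[S]$, the set $\{y\in[S]\mid\Omega_U^y=\Omega_U^x\}$ has a jump-pointed subset.
\end{corollary}

In contrast, randomness of the values does not by itself force two reals of the same degree into one fiber.

\begin{proposition}\label{prop:inj}
Assume $\ZFC$. There is a Borel function $f$, injective on every Turing degree, such that $f(x)$ is $x$-random for all $x$.
\end{proposition}

\begin{proof}
Let $T^x$ be the tree of strings above which the complement of the first level of the universal test relative to $x$ has positive measure. This tree is perfect, it is Borel in $x$, and its paths are $x$-random. By \cite{FM} there are Borel involutions $\iota_n$ whose graphs have union $\equiv_T$.

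Define Borel maps $x\mapsto\sigma_n(x)\in T^x$, starting from the empty string. If $\iota_nx=x$, let $\sigma_{n+1}(x)$ be the least proper extension of $\sigma_n(x)$ in $T^x$. If $x<_{\mathrm{lex}}y=\iota_nx$, let $(\sigma_{n+1}(x),\sigma_{n+1}(y))\in T^x\times T^y$ be the least incompatible pair of proper extensions of $\sigma_n(x)$ and $\sigma_n(y)$. Such a pair exists as the trees are perfect. Then $f(x)=\bigcup_n\sigma_n(x)$ works.
\end{proof}

\section{Prescribing the value under $\ZF$}

We use only two properties of $\Omega_U$.

\begin{definition}
Let $S$ be pointed. A {\em random operator} on $[S]$ is a function $F(y)=\sup_nF(y\uh n)$, given by an $S$-recursive map $F:S\to\Q\cap[0,1]$ which is nondecreasing along extensions, such that $F(y)$ is $y$-random for every $y\in[S]$.
\end{definition}

\begin{theorem}\label{thm:op}
Let $F$ be a random operator on a pointed set $[S]$. There is a number $\lambda$, left-r.e.\ in $S$, with the following property. If $x\geq_T S$, $\alpha$ is $x$-random and $\alpha-\lambda$ is left-r.e.\ in $x$, then there is $\beta\in\alpha+\Q$ such that $F^{-1}(\beta)$
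\begin{enumerate}
\item contains infinitely many reals Turing equivalent to $x$; and
\item has a jump-pointed subset.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:ks}, $N\Omega_U^S-\lambda$ is left-r.e.\ in $S$ for some $N\geq 1$. So $\lambda$ may be replaced by $N\Omega_U^S$, and Theorem \ref{thm:main} follows.

The idea is that the oracle can carry requests which force $F$ to increase. We use them to make $F$ follow an approximation to $\beta$. The danger is that $F$ increases by more than was requested and passes $\beta$. We start from a position where the unrequested increase is nearly exhausted. The next lemma will show that some such start succeeds.

The lemma is a version of Theorem \ref{thm:ks} which controls the constant. Its proof combines the intervals used by Ku\v{c}era and Slaman \cite{KS} with Ku\v{c}era's method of iterating an open set of measure less than one \cite{Ku}.

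\begin{lemma}\label{lem:local}
Let $\alpha\in\LL(x)$ and let $0<\theta<\theta'$ be rationals. Suppose that the numbers $\nu_p$, for rational $p<\alpha$, are left-r.e.\ in $x$ uniformly in $p$, and that
$$0\leq\nu_p\leq\theta(\alpha-p).$$
Then there are rationals $p<\alpha$, arbitrarily close to $\alpha$, such that $\theta'\alpha-\nu_p$ is left-r.e.\ in $x$.
\end{lemma}

\begin{proof}
Dividing $\nu_p$ and $\theta$ by $\theta'$, we may assume that $\theta<\theta'=1$. Fix a strictly increasing $x$-recursive sequence of rationals $\alpha_s\to\alpha$. Write $\nu_p=\sum_i\delta_{p,i}$, with rationals $\delta_{p,i}\geq0$ computed uniformly from $x$.

To each rational $p<\alpha$ we attach a sequence of {\em $p$-intervals} $(l_i,r_i)$. Put $r_{-1}=p$. Given $r_{i-1}$, search for the least $s\geq i$ with $\alpha_s>r_{i-1}$, and put $l_i=\alpha_s$ and $r_i=l_i+\delta_{p,i}$. If all searches succeed, then $\alpha_i\leq r_i<\alpha$ for all $i$. In that case
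$$\alpha-\nu_p=p+\sum_i(l_i-r_{i-1})$$
is left-r.e.\ in $x$. If a search fails, then $\alpha$, being irrational, lies in the last $p$-interval.

Suppose for a contradiction that there is a rational $p_0<\alpha$ such that a search fails for every rational $p\in[p_0,\alpha)$. For a rational interval $J=(p,z)$, enumerate its {\em children} as follows. Wait until $p<\alpha$ is seen, and then list the $p$-intervals as long as their total length is at most $\theta|J|$. If $\alpha\in J$ and $p\geq p_0$, then $\nu_p<\theta|J|$, so all $p$-intervals are listed. One of them contains $\alpha$, and its left endpoint exceeds $p_0$.

Start with a rational interval $J_0=(p_0,z_0)$ containing $\alpha$, and let $W_n$ be the union of its descendants in generation $n$. The sets $W_n$ are uniformly $\Sigma^0_1(x)$, have measure at most $\theta^n|J_0|$, and all contain $\alpha$. So $\alpha$ is not $x$-random, a contradiction.
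\end{proof}

Now fix $S$ and $F$. An {\em instruction} is a pair $(\varepsilon,m)$, where $\varepsilon$ is a positive rational and $m\in\omega$. We call $m$ its {\em message}. The {\em cost} $c(t)$ of a finite sequence $t$ of instructions is the sum of its first coordinates.

\begin{lemma}\label{lem:tree}
There is a rational $b\in(0,1]$ such that the tree $\PP=\{t\mid c(t)\leq b\}$ carries an $S$-recursive function $v:\PP\to\Q\cap[0,1]$, and an injection $w\mapsto y_w$ from its infinite paths into $[S]$, such that
\begin{enumerate}
\item $v(t^\frown(\varepsilon,m))\geq v(t)+\varepsilon$ whenever $t^\frown(\varepsilon,m)\in\PP$;
\item $F(y_w)=\sup_kv(w\uh k)$;
\item $y_w\equiv_T S\oplus w$, and $y_w\uh k$ is an $S$-recursive function of $w\uh k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G=F\circ\pi$, on strings and on reals. By a test we mean a family of sets $V^g_n\subseteq\mathbb{R}$ of measure at most $2^{-n}$ which are $\Sigma^0_1(S\oplus g)$ uniformly in $n$ and $g$. Fix a universal test $(O_n^g)$. Thus for every test $(V^g_n)$ there is $e$ with $V^g_{n+e}\subseteq O^g_n$ for all $n$ and $g$. The sets $D_n=\{g\mid G(g)\notin O_n^g\}$ cover $2^\omega$. By the Baire category theorem, we may fix $n$ and a string $\rho$ such that $D_n$ is dense above $\rho$.

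Let $\#$ be a recursive injective coding of instructions by natural numbers. Define a partial $S$-recursive map $t\mapsto\hat t$ from finite sequences of instructions to strings. The empty sequence goes to $\rho$. The sequence $t^\frown(\varepsilon,m)$ goes to the first string $\tau$, if any, such that
$$\tau\succeq\hat t\,0^{\#(\varepsilon,m)}1\quad\text{and}\quad G(\tau)\geq G(\hat t)+\varepsilon.$$
Say that $g$ {\em requests} $t^\frown(\varepsilon,m)$ if $\hat t$ is defined and $\hat t\,0^{\#(\varepsilon,m)}1\prec g$. By induction on length, the sequences requested by $g$ form a chain. They can be enumerated uniformly from $S\oplus g$.

Let $V_k^g$ be the union of the intervals $(G(\hat t)-\varepsilon,G(\hat t)+\varepsilon)$, taken over the sequences $t^\frown(\varepsilon,m)$ of cost at most $2^{-k-1}$ requested by $g$. This is a test. Take $e$ for it as above and put $b=2^{-n-e-1}$.

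We check by induction that $\hat t$ is defined for all $t\in\PP$. Suppose that $\hat t$ is defined and $c(t)+\varepsilon\leq b$. Pick $g\in D_n$ extending $\hat t\,0^{\#(\varepsilon,m)}1$. Then $G(g)\geq G(\hat t)$ and $G(g)\notin V^g_{n+e}$. Since $G(g)$ is irrational, $G(g)>G(\hat t)+\varepsilon$. So the search for $\tau$ succeeds.

Put $v(t)=G(\hat t)$ and $y_w=\pi(g_w)$, where $g_w=\bigcup_k\widehat{w\uh k}$. The sequences requested by $g_w$ are exactly the nonempty initial segments of $w$. Hence $w\mapsto y_w$ is injective and $w\leq_T S\oplus g_w\equiv_T y_w$. The remaining claims are immediate from the construction.
\end{proof}

Fix $b$, $\PP$ and $v$ as in the lemma, and put
$$\kappa=\frac b2,\qquad \ell(t)=\kappa v(t)-c(t),\qquad M=\sup_{t\in\PP}\ell(t),\qquad \lambda=\frac{2M}{\kappa}.$$
Then $0\leq\ell(\emptyset)\leq M\leq\kappa$, and $\lambda$ is left-r.e.\ in $S$. Fix $x$ and $\alpha$ as in Theorem \ref{thm:op}, and note that $\alpha\in\LL(x)$.

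For $\beta\in\LL(x)$, $t\in\PP$ and nonempty $E\subseteq\PP$, put
$$h_\beta(t)=\min\{v(t),\beta\}-c(t)\quad\text{and}\quad h_\beta(E)=\sup_{t\in E}h_\beta(t).$$
So $h_\beta(t)$ measures the unrequested part of the value below $\beta$. If $E$ is r.e.\ in $x$, then $h_\beta(E)$ is left-r.e.\ in $x$, uniformly in indices for $\beta$ and $E$.

\begin{definition}
A nonempty set $E\subseteq\PP$ which is r.e.\ in $x$ is {\em good} for $\beta$ if $h_\beta(E)>\beta-b$, and $\theta\beta-h_\beta(E)$ is left-r.e.\ in $x$ for some rational $\theta\in(0,1)$.
\end{definition}

\begin{lemma}\label{lem:start}
$\PP$ is good for some $\beta\in\alpha+\Q$.
\end{lemma}

\begin{proof}
The number $\gamma=\alpha-2M/\kappa$ is left-r.e.\ in $x$. So, given a rational $p<\alpha$, we can find $x$-recursively some $t_p\in\PP$ with $\ell(t_p)\geq0$ and $\gamma+2\ell(t_p)/\kappa>p$. Then
$$c(t_p)\leq\kappa\quad\text{and}\quad M-\ell(t_p)<\tfrac\kappa2(\alpha-p).$$
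Put $\beta_p=v(t_p)+\alpha-p$ and $\nu_p=h_{\beta_p}(\PP)-(v(t_p)-c(t_p))$. The numbers $\nu_p$ are uniformly left-r.e.\ in $x$. They are nonnegative because $v(t_p)<\beta_p$.

For every $t\in\PP$ we have $\min\{v(t),\beta_p\}\leq\kappa v(t)+(1-\kappa)\beta_p$. Hence $h_{\beta_p}(\PP)\leq(1-\kappa)\beta_p+M$. Also $v(t_p)-c(t_p)=(1-\kappa)v(t_p)+\ell(t_p)$. Therefore
$$\nu_p\leq(1-\kappa)(\alpha-p)+M-\ell(t_p)\leq(1-\tfrac\kappa2)(\alpha-p).$$
By Lemma \ref{lem:local} there is $p$ with $\alpha-p<\kappa$ such that $(1-\frac\kappa4)\alpha-\nu_p$ is left-r.e.\ in $x$. Put $\beta=\beta_p$. Then $(1-\frac\kappa4)\beta-h_\beta(\PP)$ is left-r.e.\ in $x$, and
$$\beta-h_\beta(\PP)\leq\alpha-p+c(t_p)<2\kappa=b.$$
So $\PP$ is good for $\beta$.
\end{proof}

Fix this $\beta$ from now on, and write $h$ for $h_\beta$. Observe that
\begin{equation}\label{eq:irr}
\text{if $E$ is good, then }h(E)\notin\beta+\Q.
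\end{equation}
Otherwise $(\theta-1)\beta$ would be left-r.e.\ in $x$, and $\beta$ would be $x$-recursive.

\begin{lemma}\label{lem:pass}
Suppose that $E$ is good and that the sets $E_u$, for $u\in E$, are uniformly r.e.\ in $x$, with $u\in E_u\subseteq E$. Then there is $u\in E$ such that $h(u)>\beta-b$ and $E_u$ is good.
\end{lemma}

\begin{proof}
Take $\theta$ witnessing that $E$ is good, and put $\gamma=\theta\beta-h(E)$. Fix a rational $a$ with $\beta-b<a<h(E)$. Given a rational $p<\beta$, we can find $x$-recursively some $u_p\in E$ and a rational $a_p$ with
$$a<a_p<h(u_p)\quad\text{and}\quad\gamma+a_p>\theta p.$$
The numbers $\nu_p=h(E_{u_p})-a_p$ are uniformly left-r.e.\ in $x$, and
$$0\leq\nu_p\leq h(E)-a_p<\theta(\beta-p).$$
Apply Lemma \ref{lem:local} to $\beta$, with $\theta'=(1+\theta)/2$. For the resulting $p$, take $u=u_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:op}]
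Fix a strictly increasing $x$-recursive sequence of rationals $\beta[s]\to\beta$. For $u\in\PP$ and $m\in\omega$, let $s\geq|u|$ be least with $\beta[s]>v(u)$, and put
$$u*m=u^\frown(\beta[s]-v(u),m),$$
provided that $s$ exists and this sequence is in $\PP$. The operation $*$ is partial $x$-recursive. By Lemma \ref{lem:tree}(1), whenever $u*m$ is defined we have
\begin{equation}\label{eq:step}
v(u)<\beta,\qquad v(u*m)\geq\beta[\,|u|\,],\qquad h(u*m)\geq h(u).
\end{equation}
If $v(u)<\beta$, then $s$ exists and the displayed sequence has cost $\beta[s]-h(u)$. This is less than $b$ when $h(u)>\beta-b$. If $v(u)\geq\beta$, then $h(u)=\beta-c(u)$. Thus
\begin{equation}\label{eq:stuck}
\text{if $h(u)>\beta-b$ and $u*m$ is undefined, then }h(u)\in\beta+\Q.
\end{equation}

(1) Fix $j\in\omega$. For $u\in\PP$, put $u^0=u$ and $u^{i+1}=u^i*(2j+x(i))$ for as long as this is defined. Let $E_u$ be the set of all $u^i$. By Lemma \ref{lem:pass} with $E=\PP$, there is $u$ such that $h(u)>\beta-b$ and $E_u$ is good.

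Suppose that $E_u$ has a last element $u^i$. Then $h(E_u)=h(u^i)>\beta-b$ by \eqref{eq:step}. So $h(E_u)\in\beta+\Q$ by \eqref{eq:stuck}, contradicting \eqref{eq:irr}. Hence $w=\bigcup_iu^i$ is an infinite path of $\PP$, and $F(y_w)=\beta$ by \eqref{eq:step}.

The path $w$ is recursive in $x$, and its messages after the first $|u|$ are $2j+x(0),2j+x(1),\dots$. So $y_w\equiv_T S\oplus w\equiv_T x$. Different values of $j$ give different paths $w$, and hence different reals $y_w$.

(2) For $t\in\PP$ and $k\in\omega$, let $\PP(t,k)$ consist of $t$ and its extensions in $\PP$ whose additional messages are all at least $k$. We choose $t_\sigma\in\PP$, for $\sigma\in2^{<\omega}$, so that $\PP(t_\sigma,2|\sigma|)$ is good. Let $t_\emptyset$ be the empty sequence.

Given $t_\sigma$ with $|\sigma|=i$, and $e\in\{0,1\}$, apply Lemma \ref{lem:pass} to
$$E=\PP(t_\sigma,2i)\quad\text{and}\quad E_u=\{u\}\cup\PP\bigl(u*(2i+e),\,2i+2\bigr),$$
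where the last set is empty if $u*(2i+e)$ is undefined. Take the least $u$ given by the lemma. By \eqref{eq:irr} and \eqref{eq:stuck}, $t_{\sigma e}=u*(2i+e)$ is defined. Since $h(t_{\sigma e})\geq h(u)$, we have $h(\PP(t_{\sigma e},2i+2))=h(E_u)$. So $\PP(t_{\sigma e},2i+2)$ is good.

We have $v(t_{\sigma e})\geq\beta[\,|\sigma|\,]$ by \eqref{eq:step}. Also $v(t_\sigma)<\beta$, since otherwise $h(\PP(t_\sigma,2|\sigma|))=\beta-c(t_\sigma)$, contrary to \eqref{eq:irr}. So for each $z\in2^\omega$, the path $w(z)=\bigcup_it_{z\uh i}$ satisfies $F(y_{w(z)})=\beta$. The last message of $w(z)$ which belongs to $\{2i,2i+1\}$ is $2i+z(i)$. Hence the continuous map $z\mapsto y_{w(z)}$ is injective, and $z\leq_T(y_{w(z)})'$.

Let $d\in 2^\omega$ compute both $S$ and the map $\sigma\mapsto t_\sigma$. The set $\{y_{w(d\oplus z)}\mid z\in2^\omega\}$ is perfect. By Lemma \ref{lem:tree}(3), its tree $T$ of initial segments is recursive in $d$. Every $y\in[T]$ has $F(y)=\beta$ and $T\leq_T d\leq_T y'$.
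\end{proof}

For a random operator $F$ on $[S]$ and $x\geq_T S$, let $R(x)$ be the set of values of $F$ on $\{y\in[S]\mid y\equiv_T x\}$. Let $R_\infty(x)$ be the set of values taken there infinitely often. Clearly $R_\infty(x)\subseteq R(x)\subseteq\LL(x)$.

\begin{corollary}\label{cor:range}
Let $F$ be a random operator on a pointed set $[S]$, and let $x\geq_T S$.
\begin{enumerate}
\item If $\alpha\in\LL(x)$, then $k\alpha\in R_\infty(x)+\Q$ for all large $k\in\omega$.
\item If $\Omega_U^S$ is not $x$-random, for example if $x\geq_T S'$, then $R_\infty(x)+\Q=\LL(x)$.
\item Suppose that $F=\Omega_U$ and $S$ is uniformly pointed. There is a rational $\varepsilon>0$, independent of $x$, such that $\beta-\varepsilon\Omega_U^S$ is left-r.e.\ in $x$ for all $\beta\in R(x)$. Moreover, $R(x)+\Q=\LL(x)$ if and only if $\Omega_U^S$ is not $x$-random.
\end{enumerate}
\end{corollary}

\begin{proof}
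Use Theorem \ref{thm:op} with $\lambda=N\Omega_U^S$. Then (1) follows from Theorem \ref{thm:ks}, and (2) from Theorem \ref{thm:diff}(1).

For (3), let $\Phi^y=S$ for all $y\in[S]$. The machine $y\mapsto U^{\Phi^y}$ is simulated by $U$ with some prefix $\rho$. Put $\varepsilon=2^{-|\rho|}$. For $y\in [S]$, the number $\Omega_U^y-\varepsilon\Omega_U^S$ is the weight of the halting programs which do not extend $\rho$, so it is left-r.e.\ in $y$. Now suppose that $\Omega^S_U$ is $x$-random. Then $\alpha=\varepsilon\Omega_U^S/2$ is in $\LL(x)$, but $\alpha-\varepsilon\Omega_U^S=-\alpha$ is not left-r.e.\ in $x$. So $\alpha\notin R(x)+\Q$. The converse is (2).
\end{proof}

\section{On degree invariance}

We can now say exactly on which degrees a given $\Omega_U$ is invariant. The criterion depends neither on $U$ nor on the pointed set.

\begin{theorem}\label{thm:inv}
Let $U$ be universal, $S$ pointed and $x\geq_T S$. The following are equivalent.
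\begin{enumerate}
\item $x$ is not $K$-trivial.
\item There are $y,z\in[S]$ with $y\equiv_T z\equiv_T x$ and $\Omega_U^y\not\equiv_T\Omega_U^z$.
\item There are pairwise Turing incomparable numbers $\beta_i$ and pairwise distinct reals $y_{i,j}\equiv_T x$ in $[S]$, for $i,j\in\omega$, such that $\Omega_U^{y_{i,j}}=\beta_i$, and $\beta_i\oplus\beta_k\equiv_T x'$ whenever $i\neq k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Theorem \ref{thm:triv}(2).

Assume (1). As in \cite{DHMN}, we add the oracle to a relatively random number. Take $\lambda$ from Theorem \ref{thm:op}, and take $\alpha\in\LL(x)$ with $\alpha-\lambda$ left-r.e.\ in $x$. The theorem applies to each of the numbers $\alpha+i\cdot 0.x$. It gives $\beta_i\in\alpha+i\cdot0.x+\Q$ and the reals $y_{i,j}$. If $i\neq k$, then $\beta_i-\beta_k$ computes $x$, so $\beta_i\oplus\beta_k\equiv_T x'$. If moreover $\beta_i\leq_T\beta_k$, then the $x$-random real $\beta_k$ computes $x$. This contradicts Theorem \ref{thm:triv}(1).
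\end{proof}

On a cone, no uniformity of the function is needed, and {\em every} value is repeated. By Proposition \ref{prop:inj}, the hypothesis that the values are left-r.e.\ cannot simply be dropped.

\begin{theorem}\label{thm:cone}
Let $S$ be pointed, and let $f:[S]\to[0,1]$ satisfy $f(y)\in\LL(y)$ for all $y$. Assume $\AD$, or assume $\ZFC$ and that $f$ is Borel. Then for all $x$ in some upper cone,
$$\{f(y)\mid y\in[S]\wedge y\equiv_T x\}+\Q=\LL(x),$$
and each value of $f$ on $\{y\in[S]\mid y\equiv_T x\}$ is taken there infinitely often.
\end{theorem}

\begin{proof}
For each $y$ there is a recursive nondecreasing $F:2^{<\omega}\to\Q\cap[0,1]$ with $f(y)=\sup_nF(y\uh n)$. There are countably many such $F$. So by Theorem \ref{thm:martin}, every cofinal $A\subseteq[S]$, assumed Borel in the second case, contains a pointed set $[S_1]$ on which $f$ is a random operator.

Taking $A=[S]$, the equality holds for all $x\geq_T S_1'$ by Corollary \ref{cor:range}(2). Next let $A$ be the set of $y\in[S]$ such that only finitely many $z\equiv_T y$ in $[S]$ have $f(z)=f(y)$. This set is Borel if $f$ is. By Corollary \ref{cor:range}(1) it contains no such $[S_1]$. So it is not cofinal, that is, it is disjoint from an upper cone.
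\end{proof}

We return to the problem raised at the end of \cite{Yu}.

\begin{question}[Yu \cite{Yu}]\label{q}
Can a Borel function $f$ be degree invariant, with $f(x)$ random relative to $x$ for every $x$?
\end{question}

Such a function would refute Part I of Martin's conjecture, which is open even for Borel functions; see \cite{Liu}. The next proposition excludes $x\mapsto\Omega_U^{x^{(n)}}$ and all functions of the same kind. Its proof is the measure argument of \cite{DHMN} and \cite{Yu}, carried out relative to $S^{(n)}$.

\begin{proposition}
Let $n\in\omega$ and $f:2^\omega\to[0,1]$. Assume $\AD$, or assume $\ZFC$ and that $f$ is Borel. If $f(y)$ is $y^{(n)}$-random and d.r.e.\ in $y^{(n)}$ for cofinally many $y$, then $f$ is not degree invariant.
\end{proposition}

\begin{proof}
We use Theorems \ref{thm:diff}(2) and \ref{thm:martin}, replacing $f$ by $1-f$ if necessary. They give a pointed set $[S]$ on which $f(y)$ is $y^{(n)}$-random and left-r.e.\ in $y^{(n)}$ with a fixed index. Put $d=S^{(n)}$.

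By the effective regularity of measure (see \cite[Section 6.8]{DH}), the class $\{g\mid k\in\pi(g)^{(n)}\}$ and its complement can be covered, uniformly in $k$, by two $\Sigma^0_1(d)$ classes whose intersection has measure at most $2^{-k-3}$. Remove these intersections, and a level of the universal test relative to $d$ of measure at most $1/4$. What remains is a nonempty $\Pi^0_1(d)$ class $C$ of $d$-random reals, on which $\pi(g)^{(n)}$ is uniformly recursive in $d\oplus g$.

For $i\in\{0,1\}$ and $g\in C$, the number $G_i(g)=f(\pi(g))+i\cdot0.g$ is $(d\oplus g)$-random and uniformly left-r.e.\ in $d\oplus g$. By compactness, $G_i$ has a minimum $r_i$ on $C$, and $r_i$ is left-r.e.\ in $d$. So $r_i\in\LL(d)$ and $r_i\oplus d\equiv_T d'$. By van Lambalgen's theorem relative to $d$, every member of the nonempty $\Pi^0_1(d')$ class $C_i=\{g\in C\mid G_i(g)\leq r_i\}$ is $d'$-random. So $C_i$ has positive measure.

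By the zero-one law, there are $g_0\in C_0$ and $g_1\in C_1$ which differ in finitely many places. Then $\pi(g_0)\equiv_T\pi(g_1)$. But $f(\pi(g_0))=r_0\leq_T d'$, while $f(\pi(g_1))=r_1-0.g_1\not\leq_T d'$.
\end{proof}

Question \ref{q} remains open in general. We do not know the answer even when $f(x)\leq_T x'$ for all $x$.

\end{document}
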